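\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gls}{\widetilde\Omega}
\newcommand{\blank}{\square}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\p}{\mathcal P}

\begin{document}

\title[A Rice theorem for generic dynamics]{A Rice Theorem for the Generic Dynamics of Cellular Automata on a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic limit set of a cellular automaton is the smallest closed set that attracts a comeager set of initial configurations. Its nontrivial properties are known to be undecidable when the alphabet is part of the input. We prove that, over any fixed alphabet with at least two letters, surjectivity is the only decidable nontrivial property of generic limit sets. The result extends from the set to the dynamics it carries: a property of the restriction of a cellular automaton to its generic limit set is undecidable as soon as it distinguishes two nonsurjective automata.
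\end{abstract}

\maketitle

\section*{Introduction}

By Rice's theorem~\cite{Rice}, no nontrivial property of the function computed by a program can be decided from its code. A dynamical system has no output, so an analogous statement requires some object that stands for its long-term behaviour. For cellular automata the classical choice is the limit set. Kari proved that all its nontrivial properties are undecidable~\cite{Kari94}, by a reduction that adds states. Guillon and Richard then treated fixed alphabets, where exactly one decidable property remains, namely surjectivity~\cite{GR}. Many properties of the dynamics on the limit set are undecidable too~\cite{DLM}.

The limit set records what happens to all initial configurations, however exceptional. Two other objects describe typical configurations only. The first is the $\mu$-limit set, where typical refers to a probability measure. It obeys a Rice theorem~\cite{Del11,BDPST}, and Hellouin de Menibus and Sablik showed how to remove auxiliary states from the corresponding constructions of limit measures~\cite{HS}. The second is Milnor's generic limit set~\cite{Milnor}, where typical refers to Baire category. Its study for cellular automata was started by Djenaoui and Guillon~\cite{DG} and continued in~\cite{Tor20,Tor21,ENT}.

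The closest earlier result is Delacourt's Rice theorem for generic limit sets~\cite{Del21}. Like Kari's, it concerns the set alone and lets the alphabet grow. To our knowledge, two questions have remained open. Which properties of generic limit sets are decidable over a fixed alphabet? Is there a Rice theorem for the dynamics on the generic limit set?

We answer both questions in dimension one. Over any fixed alphabet with at least two letters, every property of the restriction of a cellular automaton to its generic limit set is undecidable, unless it is constant on nonsurjective automata. In particular, the only decidable nontrivial property of the set is surjectivity. For unrestricted alphabets no exception is left, which extends Delacourt's theorem from sets to dynamical systems.

The starting point is the idea of~\cite{GR}. A nonsurjective automaton has a forbidden word. Blocks avoiding this word can be compressed, and the space gained holds an auxiliary computation, delimited by words that cannot overlap. We also borrow from~\cite{GR} the comparison of two automata built in this way, and from~\cite{Kari94,GR} the use of a firing squad to release stored data.

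Two obstacles are specific to generic behaviour. First, the auxiliary computation of~\cite{GR} survives only on a meager set, so it would go unnoticed. We replace it by finite \emph{sources}, which occur in generic configurations and erase the data around them. Second, a computation that dies after a bounded time has still altered the data. This leaves the limit set unchanged, but it may change which orbits are generic. We cannot prevent this damage. Instead, we build a \emph{timer} that can release an arbitrary configuration on the whole line at exactly the moment when the last auxiliary cell dies, although this moment is not computable. The damaged configuration is then generic again.

Section~\ref{s:def} contains the definitions and Section~\ref{s:prel} the classical tools. Timers and sources are built in Section~\ref{s:ctrl}, and encoded in the given alphabet in Section~\ref{s:sim}. The main theorem is proved in Section~\ref{s:rice}, and Section~\ref{s:persp} lists what remains open.

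\section{Definitions}\label{s:def}

Throughout, $A$ is a finite alphabet containing $0$ and $1$. The set $A^\Z$ of \emph{configurations} has the product topology. We write $[v]_j$ for the cylinder of configurations in which the word $v$ occurs at position $j$. A \emph{subshift} is a closed set invariant under the shift $\sigma$ and its inverse. A \emph{cellular automaton} on $A$ is a map $F:A^\Z\to A^\Z$ of the form $F(x)_j=f(x_{j-r},\dots,x_{j+r})$. It is given to algorithms by its \emph{radius} $r$ and the table of $f$.

Following~\cite{GR}, a set $E\subset A^k$ is \emph{strongly freezing} if occurrences of words of $E$ at distinct positions of a configuration never overlap. A sufficient condition is that, for some $s\ge1$,
\begin{equation}\label{e:freeze}
\text{each word of $E$ begins with $0^s$, has no other occurrence of $0^s$, and ends with $1$.}
\end{equation}
Indeed, in an overlap, the prefix $0^s$ of the second word would either lie inside the first word or cover its last letter.

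Let $\omega_F(x)$ be the set of limit points of the sequence $(F^t(x))_{t\in\N}$. The \emph{realm} of a closed set $C$ is the Borel set $\{x\in A^\Z\mid\omega_F(x)\subset C\}$. The closed sets with comeager realm are stable under countable intersections, and the topology has a countable base, so there is a smallest one.

\begin{definition}
The \emph{generic limit set} $\gls_F$ is the smallest closed set whose realm is comeager. The \emph{generic limit system} of $F$ is the pair $\Gamma_F=(\gls_F,F|_{\gls_F})$.
\end{definition}

The set $\gls_F$ is an $F$-invariant subshift, and it equals $A^\Z$ if and only if $F$ is surjective~\cite{DG}. A \emph{property} of generic limit systems is any set of such pairs. No invariance under conjugacy is required.

\begin{definition}
A \emph{partial rule} on a finite set $Q$ is a partial map $\delta$ from $Q\times Q$ to $Q$. It acts on words and configurations by $\delta(w)_j=\delta(w_j,w_{j+1})$, the result being defined when all its letters are. Its \emph{depth} is the supremum of the integers $n$ such that $\delta^n$ is defined on some word of length $n+1$. It is \emph{cyclic} if all its iterates are defined on some spatially periodic configuration.
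\end{definition}

Adding new letters $e_0,\dots,e_8$, with $\delta(e_j,e_j)=e_{j+1}$ for $j<8$ and no other new pair, replaces the depth $D$ by $\max(D,8)$ and preserves cyclicity. We always do this, so that all depths below are at least $8$.

\section{Preliminary results}\label{s:prel}

Send the undefined pairs of a partial rule to a spreading state. The resulting automaton is nilpotent exactly when the depth is finite. Kari's reduction of the halting problem to nilpotency therefore reads as follows.

\begin{prop}[\cite{Kari92}]\label{p:kari}
From a Turing machine one can compute a partial rule whose depth is finite if and only if the machine halts on the empty input.
\end{prop}

We also need a minimal-time firing squad and the Garden of Eden theorem.

\begin{prop}[\cite{Waksman,Mazoyer}]\label{p:squad}
There is a rule of radius one for finite lines with marked ends, having a quiescent state, a general state and a firing state, with the following properties. A quiescent cell with quiescent neighbours stays quiescent. If the first of $\ell\ge2$ cells is the general and the others are quiescent, then all cells fire at time $2\ell-2$, and none fires earlier.
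\end{prop}

\begin{prop}[\cite{Moore,Myhill}]\label{p:goe}
Let $G$ be a nonsurjective cellular automaton. Some word $o$ occurs in no image of $G$. Moreover, there are distinct words $p,q$ of equal length such that replacing an occurrence of $p$ by $q$ never changes the image of a configuration.
\end{prop}

The last tool transfers generic statements between a full shift and its images. It is the classical argument showing that surjective codes are semi-open (compare~\cite{Moothathu}). We include a proof.

\begin{lem}\label{l:baire}
Let $\pi$ be a cellular automaton on $A$ and $Y=\pi(A^\Z)$. A Borel set $U\subset Y$ is comeager in $Y$ if and only if $\pi^{-1}(U)$ is comeager in $A^\Z$.
\end{lem}

\begin{proof}
Let $r\ge1$ be a radius of $\pi$. The finitely many closed sets $\pi([a]_0)$, $a\in A^{2r}$, cover $Y$. So one of them has an interior point $\pi(x)$, with $x\in[a]_0$. By continuity, there are a subword $w$ of $x$ containing this occurrence of $a$, and an integer $m$, with the following property. If $z$ contains $w$, with its $a$ at position $j$, then every $y\in Y$ agreeing with $\pi(z)$ on $[j-m,j+m]$ belongs to $\pi([a]_j)$.

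Given a cylinder $[v]_i$, choose $z\in[v]_i$ with an occurrence of $w$ on each side of $v$, their copies of $a$ being at positions $j<j'$. Let $y\in Y$ agree with $\pi(z)$ on a large enough interval. Then $y$ has preimages $z'\in[a]_j$ and $z''\in[a]_{j'}$. Form the configuration equal to $z'$ before $j$, to $z$ on $[j,j'+2r)$, and to $z''$ afterwards. Since $|a|=2r$, on any $2r+1$ consecutive cells it coincides with one of $z',z,z''$. Hence it is a preimage of $y$ in $[v]_i$. This shows that $\pi([v]_i)$ has nonempty interior in $Y$.

It follows that preimages of meager sets are meager, which gives one implication. Conversely, if $U$ is not comeager, then, being Borel, it is meager in some nonempty open set $O\subset Y$. So $\pi^{-1}(U)$ is meager in the nonempty open set $\pi^{-1}(O)$.
\end{proof}

\section{Timers and sources}\label{s:ctrl}

In this section the alphabets are unrestricted. They contain a \emph{blank} letter $\blank$, and a cell \emph{dies} when it becomes blank.

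Suppose that each nonblank letter is marked as a left end, as a right end, or as neither. Two adjacent nonblank cells are \emph{linked} if the first is not a right end and the second is not a left end. A \emph{chain} is a maximal interval of linked nonblank cells. A \emph{segment} is a finite chain going from a left end to a right end, so it has at least two cells.

A \emph{segment automaton} is a cellular automaton obeying the following conventions. Blank cells stay blank. A cell keeps its mark until it dies, and reads only cells of its own chain. A cell dies if it has no left link and is not a left end, or if it has no right link and is not a right end. It also dies if a cell that it has to read is missing. Thus chains evolve independently, and a finite chain that is not a segment has a blank cell at time $1$. Moreover, death spreads: if a cell of an initial chain is blank at time $t$, then all cells of that chain within distance $n$ are blank at time $t+n$.

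A \emph{belt} consists of an upper and a lower \emph{slot} in each cell. The predecessor of an upper slot is the upper slot to its left, except at a left end, where it is the lower slot of the same cell. The predecessor of a lower slot is the lower slot to its right, except at a right end, where it is the upper slot of the same cell. In a segment of length $\ell$, the slots form a cycle of length $2\ell$.

We first define an automaton in which the depth of a partial rule $\delta$ on $Q$ limits the length of the chains that survive. In the segment automaton $S_\delta$, each cell carries a \emph{label} in $\Z/4\Z$, a \emph{stored} symbol $w\in Q$, a \emph{working} symbol $y\in Q$, and two belt slots with values in $Q$. The rules are as follows.
\begin{enumerate}
\item A linked pair is \emph{legal} if its labels are equal, or if the left label is odd, the right label is even, and they differ by one. The cells of an illegal pair die.
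\item A cell with even label $n$ is \emph{swept} if it is a left end or its left neighbour has label $n+1$. A cell with odd label $n$ is swept if it is a right end or its right neighbour has label $n+1$. A swept cell increments its label.
\item Stored symbols never change. Each slot copies its predecessor.
\item A right end copies its upper slot into its working symbol. Any other cell $j$ sets $y_j:=w_j$ if it is swept while its label is odd; we say that it is \emph{reloaded}. Otherwise it sets $y_j:=\delta(y_j,y_{j+1})$, and dies if this is undefined.
\end{enumerate}

Along an interval of legal pairs the label changes at most once, because every change goes from odd to even. In a legal segment with cells $0,\dots,\ell-1$, as long as no cell dies, exactly one cell is swept at each step. This happens in the cyclic order $0,1,\dots,\ell-1,\ell-1,\dots,1,0$, of period $2\ell$. Reloads take place during the leftward sweeps. A chain is \emph{sound} if none of its cells ever dies. Step $t$ means the passage from time $t$ to time $t+1$.

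\begin{lem}\label{l:sweep}
Let $D\in[8,\infty]$ be the depth of $\delta$. The following hold in $S_\delta$.
\begin{enumerate}
\item[(a)] If $D<\infty$, every chain with at least $6D$ cells is entirely blank at time $9D$.
\item[(b)] Every unsound chain with $\ell<\infty$ cells is entirely blank at time $6\ell$.
\item[(c)] There is a sound segment of each length $\ell$ with $2\le\ell\le D/3$. Whenever there is a sound segment of length $\ell$, there is one whose labels are all $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each cell of the chain lies in an interval $I$ of $5D+6\le6D$ cells of that chain. Let $J$ consist of the $D+2$ central cells of $I$. Assume that no cell of $I$ is blank at time $3D+3$. If no cell of $J$ were swept during $D+1$ consecutive steps before that time, then $\delta^{D+1}$ would be defined on the working symbols of $J$, which is impossible.

So some $j\in J$ is swept at a step $s\le D$. Suppose that its label $n$ is even; the other case is symmetric. By legality, the cells of $I$ to the left of $j$ have label $n+1$ and the others have label $n$. By induction on $i\le2D+2$, the only cell of $I$ swept at step $s+i$ is $j+i$. For $D+2\le i\le2D+2$ this cell lies outside $J$. We have found $D+1$ consecutive steps with no sweep in $J$, a contradiction. Hence $I$ has a blank cell at time $3D+3$, and is entirely blank at time $8D+8\le9D$.

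(b) Assume that no cell is blank at time $5\ell$. Then the chain is a legal segment. The belt and the position of the sweep have period $2\ell$, and so does $y_{\ell-1}$ from time $1$ on. A leftward sweep starts before time $2\ell$ and is over by time $3\ell$. By descending induction on $j$, the symbol $y_j$ has period $2\ell$ from its reload in this sweep on. Therefore the states at times $3\ell$ and $5\ell$ differ only by the addition of $2$ to all labels. The rules commute with this addition, so the chain is sound. An unsound chain thus has a blank cell at time $5\ell$, and death spreads to all its cells by time $6\ell$.

(c) Take a word $v$ of length $3\ell-1$ on which $\delta^{3\ell-2}$ is defined, and put $Y_j(t)=\delta^t(v)_j$. For $0\le j<\ell$, let $y_j$ be the function of period $2\ell$ such that
\[
y_j(t)=Y_j(t)\qquad\text{for }\ \ell-1-j\le t<3\ell-1-j .
\]
Put $w_j=Y_j(\ell-1-j)$, and fill the belt with the $2\ell$ successive values of $y_{\ell-1}$. Choose the labels so that the leftward sweeps reach cell $j$ in the steps ending at times congruent to $\ell-1-j$ modulo $2\ell$. For $j<\ell-1$ and $\ell-1-j\le t\le3\ell-3-j$, we have $y_{j+1}(t)=Y_{j+1}(t)$, whence $y_j(t+1)=\delta(y_j(t),y_{j+1}(t))$. The remaining step of the period is the reload. So this is an evolution without death. Finally, every sound segment passes through a state in which all labels are $0$.
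\end{proof}

We now add tracks and causes of death to $S_\delta$. Doing so only makes more cells blank, so the bounds (a) and (b) remain valid. The first application is a version for partial rules of the Gurevich--Koryakov inseparability theorem for tilings~\cite{GK}; see also~\cite{MR}.

\begin{lem}\label{l:insep}
From a Turing machine $M$ one can compute a partial rule $\delta_M$ that has finite depth if $M$ halts with output $0$, and is cyclic if $M$ halts with output $1$.
\end{lem}

\begin{proof}
Proposition~\ref{p:kari} gives a partial rule $\delta$ whose depth $D$ is finite if and only if $M$ halts with output $0$. We may assume that $M$ has a one-way tape and halts on its first cell.

Add to $S_\delta$ a tape track, present in the cells with odd label. A cell whose label becomes odd receives an empty tape cell. If it is a left end, it also receives the head of $M$ in its initial state. The machine is simulated at half speed, and a head that leaves the odd cells of its chain is lost. A left end that is swept while odd dies, unless it shows $M$ halted with output $1$. Call $S'$ this segment automaton of radius one.

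Suppose that $M$ outputs $0$. Chains with at least $6D$ cells are blank at time $9D$. Consider a chain with $\ell<6D$ cells. Unless a cell dies first, a rightward sweep starts before time $2\ell$, from a state with no tape. The simulation that follows is faithful, so the left end is blank by time $4\ell$. Hence every configuration is entirely blank at time $30D$.

Suppose that $M$ outputs $1$. Then $D=\infty$. Take a sound segment with labels $0$, so long that the simulation ends during each rightward sweep. It never dies under $S'$, and repeating it gives a periodic configuration in which no cell ever dies.

Let $f$ be the local rule of $S'$. On pairs of nonblank letters, define
\[
\delta_M\big((a,b),(c,d)\big)=\big(f(a,b,c),f(b,c,d)\big)
\]
whenever both entries are nonblank. In the first case $\delta_M$ has finite depth, and in the second case it is cyclic.
\end{proof}

The second application is the timer. Its point is that the longest possible lifetime of a single cell can be attained by all cells at once.

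\begin{lem}\label{l:timer}
From a partial rule $\delta$ of depth $D$ one can compute a segment automaton with the following properties.
\begin{enumerate}
\item[(i)] Every finite chain eventually becomes entirely blank.
\item[(ii)] If $D<\infty$, there is $T\ge36D$ such that every configuration is entirely blank at time $T$, while some configuration has no blank cell at any time $t<T$.
\end{enumerate}
\end{lem}

\begin{proof}
In $S_\delta$, replace the labels by integers in $\{0,\dots,200\}$, and let a swept cell with label $200$ die. Soundness refers to the chain of $S_\delta$ obtained by reducing the labels modulo $4$. Add a track for the firing squad of Proposition~\ref{p:squad}. It is quiescent by definition in the cells with label less than $199$. A left end becomes the general when it receives label $199$. Otherwise the track follows the squad rule, and a cell dies instead of entering the firing state.

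In a legal segment, the sum of the labels increases by one at each step until a cell dies. This proves~(i).

Consider a sound legal segment of length $\ell$, with labels less than $199$ and of sum $\theta$. All its labels equal $198$ at time $198\ell-\theta$, and the general appears one step later. The label $199$ then spreads to the right at speed one, so the squad is simulated faithfully. All cells therefore die together, at time
\[
198\ell-\theta+1+(2\ell-2)=200\ell-1-\theta,
\]
before any cell with label $200$ is swept.

Assume now that $D<\infty$. By Lemma~\ref{l:sweep}, sound segments have a largest length $\ell^*$, and $\ell^*\ge\lfloor D/3\rfloor\ge D/4$. Put $T=200\ell^*-1$, so that $T\ge36D$. Repeating a sound segment of length $\ell^*$ with labels $0$ gives a configuration whose cells all die exactly at time $T$.

It remains to check that every chain is blank at time $T$. Those with at least $6D$ cells are blank at time $9D$. Let a chain have $\ell<6D$ cells. If it is unsound or has an illegal pair, it is blank at time $6\ell$. If it is a legal segment with some label at least $199$, its label sum exceeds $198\ell$. As the sum cannot exceed $200\ell$, a cell is blank at time $2\ell$, and all are at time $3\ell$. In the remaining case the chain is blank at time $200\ell-1-\theta\le T$.
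\end{proof}

We can now define the \emph{controller} associated with a partial rule $\delta$ on $Q$. Its set $B$ of nonblank letters has three disjoint parts.
\begin{itemize}
\item \emph{Timer} cells evolve by Lemma~\ref{l:timer}.
\item \emph{Source} cells evolve by the following segment automaton. They carry a belt with values in $Q$. Each slot receives $\delta(a,b)$, where $b$ is the value of its predecessor and $a$ is the value of the predecessor of its predecessor. A cell dies if one of its two new values is undefined.
\item \emph{Wake} cells carry only an upper slot. Let cell $j$ be blank or a wake cell. If cells $j-2$ and $j-1$ are source or wake cells, with upper values $a$ and $b$, and $\delta(a,b)$ is defined, then $j$ becomes a wake cell with value $\delta(a,b)$. Otherwise it becomes blank.
\end{itemize}
Timer cells and source cells treat the letters of the other kinds as blank. They are never created.

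In the next section each letter of $B$ will occupy $k$ consecutive cells, at an arbitrary position. So fix $k\ge1$, and call \emph{layout} a configuration $c\in(B\cup\{\blank\})^\Z$ whose nonblank positions are at mutual distance at least $k$. A nonblank position $j$ is a \emph{block}, which \emph{covers} $[j,j+k)$.

Let $K(c)$ be obtained by applying the controller to each subsequence $(c_{a+nk})_{n\in\Z}$, $0\le a<k$, with one exception: a blank position $j$ stays blank if $[j,j+k)$ meets a block of $c$. Then $K(c)$ is a layout. Indeed, new blocks do not meet old ones, and two overlapping new blocks at $j$ and $j'$ would require overlapping old blocks at $j-k$ and $j'-k$. The exception does not affect timers and sources.

\begin{lem}\label{l:finite}
Suppose that $\delta$ has finite depth. There is $T\ge1$ such that $K^T(c)$ has no block for any layout $c$. Moreover, there is a layout $c^*$ such that the timer blocks of $K^t(c^*)$ cover $\Z$ for all $t<T$.
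\end{lem}

\begin{proof}
Let $D$ be the depth. At time $n$, the value of a source slot is the image under $\delta^n$ of the initial values of its predecessors of order $2n,2n-1,\dots,n$. So there are no source blocks at time $D+1$. For the same reason, a wake block present $n$ steps later requires $n\le D$. Thus only timer blocks remain at time $2D+2$, and Lemma~\ref{l:timer}(ii) gives $T$ and $c^*$.
\end{proof}

A source segment is \emph{immortal} if none of its cells ever dies. If $\delta$ is cyclic there is one: write on the belt an even period, of length at least $4$, of a periodic configuration on which all iterates of $\delta$ are defined.

\begin{lem}\label{l:wake}
Let $c$ be a layout with immortal source segments arbitrarily far to the left and to the right, and let $j\in\Z$. For all large $t$, in $K^t(c)$, the cell $j$ is not covered by a timer block and is at distance less than $k$ from a cell covered by a source or wake block.
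\end{lem}

\begin{proof}
Choose an immortal source segment on each side of $j$. A chain covers an interval, so it cannot cross them. Hence the chains between them are finite, and there are finitely many. The timer chains disappear, by Lemma~\ref{l:timer}(i). Each source chain either disappears or is an immortal segment. So from some time on, this region contains only immortal source segments and wake blocks.

Let $[a,b)$ be the gap between two consecutive immortal segments. The last block of the left one is at position $a-k$. Call a block in the gap \emph{misaligned} if its position is not congruent to $a$ modulo $k$. A misaligned block at $i$ requires a block at $i-k$ one step earlier. That block cannot overlap the block at $a-k$, so it also lies in the gap and is misaligned. The least position of a misaligned block therefore increases strictly, until none is left. From then on, the exception in the definition of $K$ does not apply to the positions $a+nk$ with $n\ge0$ and $a+(n+1)k\le b$.

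Let $\ell$ be the length of the left segment. Number its slots cyclically so that the upper ones are $0,\dots,\ell-1$, and let $V_i(t)$ be the value of slot $i$ modulo $2\ell$ at time $t$. By immortality,
\[
V_i(t+1)=\delta\big(V_{i-2}(t),V_{i-1}(t)\big)
\]
is defined for all $i$ and $t$. Wake blocks obey the same recurrence. By induction on $n$, for all large $t$, each of the positions $a+nk$ above holds a wake block with value $V_{\ell+n}(t)$. Fewer than $k$ cells of the gap remain uncovered.
\end{proof}

\section{Simulation in a fixed alphabet}\label{s:sim}

Fix two nonsurjective cellular automata $G_0,G_1$ on $A$. We need a word that is forbidden in both images, and that each automaton can also do without in its input.

\begin{lem}\label{l:word}
There are a word $u$ ending with $1$ and cellular automata $\rho_0,\rho_1$ on $A$ with the following properties, where $\Sigma$ is the subshift of configurations avoiding $u$. For $i\in\{0,1\}$, the automaton $\rho_i$ modifies only cells that lie in occurrences of $u$, and
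\[
G_i(A^\Z)\subset\Sigma,\qquad \rho_i(A^\Z)=\Sigma,\qquad G_i\circ\rho_i=G_i .
\]
\end{lem}

\begin{proof}
Let $o_i,p_i,q_i$ be given by Proposition~\ref{p:goe} for $G_i$. For $m>|o_0o_1p_0p_1|$, put
\[
u=0^m1\,o_0o_1p_0p_1\,1,\qquad
u_0=0^m1\,o_0o_1q_0p_1\,1,\qquad
u_1=0^m1\,o_0o_1p_0q_1\,1 .
\]
By~\eqref{e:freeze}, the set $\{u,u_0,u_1\}$ is strongly freezing. Let $\rho_i$ replace every occurrence of $u$ by $u_i$. No single replacement changes the image under $G_i$, so $G_i\circ\rho_i=G_i$ by continuity.

An occurrence of $u$ in $\rho_i(x)$ can neither overlap a substituted $u_i$ nor coincide with it. It would thus have been present in $x$ and been replaced. So $\rho_i(x)\in\Sigma$, and $\rho_i$ is the identity on $\Sigma$. Finally, the images of $G_i$ avoid $o_i$, hence $u$.
\end{proof}

The next lemma is the compression lemma of Guillon and Richard~\cite{GR}, for an arbitrary alphabet. Let $L_k$ be the set of words of length $k$ avoiding $u$.

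\begin{lem}\label{l:code}
From a finite set $B$ one can compute $k\ge1$ and an injection $\xi:L_k\times B\to A^k$ whose image $E$ is strongly freezing and consists of words containing $u$.
\end{lem}

\begin{proof}
Let $n=|u|$, and define $\varepsilon>0$ by $|A|^n-1=|A|^{(1-\varepsilon)n}$. Cutting words into pieces of length $n$ gives $|L_k|\le|A|^{(1-\varepsilon)k+n}$. Fix an integer $s>\max(n,1/\varepsilon)$, and consider the words
\[
0^s\,1\,u\,v_1\,1\,v_2\,1\cdots v_h\,1,\qquad v_1,\dots,v_h\in A^{s-1},
\]
of length $k=s+1+n+hs$. They satisfy~\eqref{e:freeze}, and there are $|A|^{h(s-1)}$ of them. Since $s-1>(1-\varepsilon)s$, this number is at least $|L_k|\,|B|$ for large $h$. Such an $h$, and then $\xi$, can be found by search.
\end{proof}

Given a partial rule $\delta$, let $B$ be the set of nonblank letters of its controller. Take $k,\xi,E$ from Lemma~\ref{l:code}, and let $K$ be the corresponding map on layouts.

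Any $x\in A^\Z$ can be decoded into a pair $\dec(x)=(d,c)$ of \emph{data} $d\in A^\Z$ and a layout $c$. For each occurrence of a word $\xi(z,b)$ at a position $j$, replace this word by $z$ and put $c_j=b$. The other positions of $c$ are blank. This is well defined because $E$ is strongly freezing.

Conversely, for $d\in\Sigma$ and a layout $c$, let $\enc(d,c)$ be obtained from $d$ by replacing the word $z$ covered by each block $j$ with $\xi(z,c_j)$. Any further occurrence of a word of $E$ would be disjoint from the blocks, and would give an occurrence of $u$ in $d$. Hence
\begin{equation}\label{e:dec}
\dec(\enc(d,c))=(d,c).
\end{equation}

For $i\in\{0,1\}$, we define $F_i:A^\Z\to A^\Z$ by
\[
F_i(x)=\enc\big(\rho_i(d'),K(c)\big),
\]
where $(d,c)=\dec(x)$ and
\[
d'_j=\begin{cases}
d_j&\text{if $j$ is covered by a timer block of $c$;}\\
0&\text{otherwise, if $j$ is at distance less than $k$ from a cell}\\
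&\text{covered by a source or wake block of $c$;}\\
G_i(d)_j&\text{in all other cases.}
\end{cases}
\]
All these operations are local and commute with the shift. So $F_i$ is a cellular automaton on $A$, whose table can be computed from $\delta$. By~\eqref{e:dec}, the layout of $F_i^t(x)$ is $K^t(c)$, which does not depend on $i$. A configuration of $\Sigma$ has no block, so Lemma~\ref{l:word} gives
\begin{equation}\label{e:plain}
F_i|_\Sigma=G_i|_\Sigma .
\end{equation}

When the depth is finite, the timer makes $F_i$ generically indistinguishable from $G_i$.

\begin{lem}\label{l:same}
If $\delta$ has finite depth, then $\Gamma_{F_i}=\Gamma_{G_i}$ for $i\in\{0,1\}$.
\end{lem}

\begin{proof}
Take $T$ and $c^*$ from Lemma~\ref{l:finite}. No block is left at time $T$, so $F_i^T(A^\Z)\subset\Sigma$. Conversely, let $d\in\Sigma$. In the orbit of $\enc(d,c^*)$, timer blocks cover $\Z$ during the first $T$ steps, so the data remain equal to $d$. Therefore $F_i^T(\enc(d,c^*))=d$, and
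\[
F_i^T(A^\Z)=\Sigma=\rho_i(A^\Z).
\]

For a closed set $C$, put $U=\{y\in\Sigma\mid\omega_{G_i}(y)\subset C\}$. By~\eqref{e:plain} and the invariance of $\Sigma$, we have $\omega_{F_i}(x)=\omega_{G_i}(F_i^T(x))$. So the realm of $C$ for $F_i$ is $(F_i^T)^{-1}(U)$. Since $G_i\circ\rho_i=G_i$, the realm of $C$ for $G_i$ is $\rho_i^{-1}(U)$. By Lemma~\ref{l:baire}, each of these two realms is comeager if and only if $U$ is comeager in $\Sigma$. Thus $\gls_{F_i}=\gls_{G_i}$. This set is contained in $\Sigma$, where $F_i$ and $G_i$ agree.
\end{proof}

When the rule is cyclic, the wakes remove every trace of $G_i$.

\begin{lem}\label{l:hidden}
If $\delta$ is cyclic, then $\Gamma_{F_0}=\Gamma_{F_1}$.
\end{lem}

\begin{proof}
Let $b_1\cdots b_\ell$ be an immortal source segment. Let $Z$ be the set of configurations in which the word $\xi(0^k,b_1)\cdots\xi(0^k,b_\ell)$ occurs arbitrarily far to the left and to the right. This is a dense $G_\delta$ set.

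Take $x\in Z$, with layout $c$. By Lemma~\ref{l:wake}, on any fixed finite interval and for all large $t$, the configuration $d'$ computed at step $t$ is zero. The map $\rho_i$ leaves the interior of a long run of zeros unchanged, since $u$ contains a $1$. So on any fixed finite interval and for all large $t$, both $F_0^t(x)$ and $F_1^t(x)$ agree with $\enc(0^\Z,K^t(c))$. The two orbits are thus asymptotic, and $\omega_{F_0}(x)=\omega_{F_1}(x)$. As $Z$ is comeager, $\gls_{F_0}=\gls_{F_1}$.

Moreover, if $y=\lim_nF_0^{t_n}(x)$ with $x\in Z$ and $t_n\to\infty$, then
\[
F_0(y)=\lim_nF_0^{t_n+1}(x)=\lim_nF_1^{t_n+1}(x)=F_1(y).
\]
So the realm for $F_0$ of the closed set $\{y\mid F_0(y)=F_1(y)\}$ contains $Z$. This closed set therefore contains the common generic limit set.
\end{proof}

\section{Rice theorem}\label{s:rice}

The two previous lemmas let the output of a Turing machine determine whether two given generic limit systems are reproduced or merged.

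\begin{lem}\label{l:sep}
Let $G_0,G_1$ be nonsurjective cellular automata on $A$. From a Turing machine $M$ one can compute cellular automata $F_0,F_1$ on $A$ such that:
\begin{itemize}
\item if $M$ halts with output $0$, then $\Gamma_{F_0}=\Gamma_{G_0}$ and $\Gamma_{F_1}=\Gamma_{G_1}$;
\item if $M$ halts with output $1$, then $\Gamma_{F_0}=\Gamma_{F_1}$.
\end{itemize}
\end{lem}

\begin{proof}
Apply the construction of Section~\ref{s:sim} to the rule $\delta_M$ of Lemma~\ref{l:insep}, and use Lemmas~\ref{l:same} and~\ref{l:hidden}.
\end{proof}

Our main result follows.

\begin{thm}\label{t:main}
Let $A$ be a finite alphabet with at least two letters. Let $\p$ be a property that holds for the generic limit system of some nonsurjective cellular automaton on $A$ and fails for that of another. Then the following problem is undecidable.
\begin{quote}
\textbf{Instance:} a cellular automaton $F$ on $A$.\\
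\textbf{Question:} does $\Gamma_F$ belong to $\p$?
\end{quote}
\end{thm}

\begin{proof}
Choose nonsurjective $G_0,G_1$ with $\Gamma_{G_0}\in\p$ and $\Gamma_{G_1}\notin\p$, and suppose that the problem is decidable. Given a machine $M$, compute $F_0,F_1$ by Lemma~\ref{l:sep}. Accept $M$ if and only if $\Gamma_{F_0}\in\p$ and $\Gamma_{F_1}\notin\p$. This procedure always stops. It accepts every machine that outputs $0$ and rejects every machine that outputs $1$. But these two sets of machines are recursively inseparable.
\end{proof}

For properties of the set alone, this gives a complete classification.

\begin{cor}
Over a fixed alphabet with at least two letters, the decidable properties of generic limit sets are exactly the two trivial ones, being the full shift, and not being the full shift.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}, a decidable property is constant on nonsurjective automata. It is also constant on surjective ones, whose generic limit set is the full shift. Conversely, surjectivity is decidable in dimension one~\cite{AP}.
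\end{proof}

When the alphabet may vary, even this exception disappears.

\begin{cor}
Over unrestricted finite alphabets, every nontrivial property of generic limit systems is undecidable.
\end{cor}

\begin{proof}
Let $H_0$ and $H_1$, on alphabets $A_0$ and $A_1$, be distinguished by the property. Take an alphabet $A$ strictly containing $A_0\cup A_1$. Let $\pi_i$ apply cell by cell a retraction of $A$ onto $A_i$. Then $G_i=H_i\circ\pi_i$ is a nonsurjective automaton on $A$, and $\omega_{G_i}(x)=\omega_{H_i}(\pi_i(x))$. Lemma~\ref{l:baire} gives $\Gamma_{G_i}=\Gamma_{H_i}$, so Theorem~\ref{t:main} applies.
\end{proof}

For instance, one cannot decide whether a binary cellular automaton acts on its generic limit set as the identity, whether it acts transitively, or whether it has positive entropy there. To see this, compare a constant automaton with $\rho_0$ and $\sigma\circ\rho_0$. By Lemma~\ref{l:baire}, the last two have generic limit set $\Sigma$, on which they act as the identity and as the shift.

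\section{Perspectives}\label{s:persp}

Theorem~\ref{t:main} determines which properties of generic limit sets are decidable, but not how hard the others are. T\"orm\"a showed that having a singleton as generic limit set is $\Sigma^0_2$-complete~\cite{Tor21}. It is natural to ask whether every property covered by our theorem is $\Sigma^0_2$-hard or $\Pi^0_2$-hard. Our method does not give this, since the timer needs all auxiliary cells to die within a uniform time.

The proof is also one-dimensional. Besides the segments, it relies on Lemma~\ref{l:baire}, where preimages are cut and glued across a word. We do not know what should replace this lemma in higher dimensions.

Finally, Milnor defined the likely limit set by requiring a realm of full measure instead of a comeager one~\cite{Milnor}. Lemma~\ref{l:hidden} holds for it with the same proof, for every Bernoulli measure of full support. Lemma~\ref{l:same} does not carry over, because the timer restores genericity but not the initial measure.

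\end{document}
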